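# A Guaranteed Top and Bottom Signal from Gluino Decays in Nonuniversal Gaugino Mass Models at LHC and Future Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gluino exclusion curves derived from $\tilde g\to\tilde t_1t$ and $\tilde g\to t\bar t\tilde\chi_1^0$ in the CMSSM and in nonuniversal gaugino mass models (NUGM) apply only where these modes dominate. We replace this condition by an analytic bound on the gluino branching fraction into third family quarks, ${\rm BR}_3$. Suppose that the squarks of the first two families are heavier than the gluino and that $\tan\beta\ge4$. At leading order, radiative electroweak symmetry breaking then gives ${\rm BR}_3\ge 9/[9+2(2+\cot^2\beta)^2]>0.51$ for any $m_0$, $A_0$ and non-negative gaugino masses. The bound is optimal. At all other points ${\rm BR}_3\ge1/3$. In the first case more than 26% of gluino pairs yield four third family quarks, and at the least favorable point this is 36 times the exclusive four top rate. A rescaling estimate puts the corresponding worst case reach near 1.9 TeV at the LHC and 12 TeV at a 100 TeV collider with $3\,{\rm ab}^{-1}$. The improvement is from selected points to all points. We do not raise the best case mass limits in the literature.

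## 1 Introduction

Supersymmetric grand unified theories (GUTs) fix the sparticle spectrum in terms of a few parameters, so their branching fractions cannot be chosen to suit a search. ATLAS excludes gluinos below 2.44 TeV if every gluino decays into $t\bar t\tilde\chi_1^0$, and below 2.35 TeV for $b\bar b\tilde\chi_1^0$, with a massless lightest supersymmetric particle (LSP) [1]. It is natural to ask how much of this signal a GUT model must produce.

Altın, Çiçi, Kırca, Shafi and Ün [2] studied this question with random scans of the CMSSM and NUGM. They considered the cascades

$$pp\to\tilde g\tilde g,\qquad \tilde g\to\tilde t_1t,\qquad \tilde t_1\to t\tilde\chi_1^0\ \text{ or }\ b\tilde\chi_1^\pm, \tag{1}$$

$$pp\to\tilde g\tilde g,\qquad \tilde g\to t\bar t\tilde\chi_1^0 . \tag{2}$$

In the CMSSM they obtained 95% CL bounds of 1.9 TeV from (1) and 1.4 TeV from (2). In NUGM they found 2.1 TeV, and a reach of 9–10 TeV at 100 TeV with $3\,{\rm ab}^{-1}$. Each number is conditional on a large branching fraction for the chosen mode.

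Higher projections exist for particular spectra. Boosted top tagging gives a discovery reach close to 11 TeV with $3\,{\rm ab}^{-1}$ [3]. For the same luminosity, Ref. [4] extrapolates to 14.7 TeV for $\tilde g\to b\bar b\tilde\chi_1^0$, and to $M_{1/2}=10.8$ TeV on the CMSSM line $m_0=M_{1/2}$. Squarks near 20 TeV can be probed if the gluino has a comparable mass [5]. None of these results says how small the heavy flavor signal can be.

It has long been known that Yukawa couplings enhance gluino decays into the third family [6], and the effect has been studied numerically for heavy scalars [7, 8]. We also rely on mass sum rules of the type given by Martin and Ramond [9], and on the focus point or hyperbolic branch spectrum [10]. What we add, to our knowledge for the first time, is a sharp lower bound valid at finite masses throughout the parameter space.

Let ${\rm BR}_3$ be the probability that the gluino decay produces third family quarks, directly or through a squark. It includes (1) and (2). Under the assumptions of Section 2, if the squarks of the first two families are heavier than the gluino and $\tan\beta\ge4$, then

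$$\boxed{\ {\rm BR}_3\ \ge\ \frac{9}{9+2\,(2+\cot^2\beta)^2}\ } \tag{3}$$

The right side rises from 0.514 at $\tan\beta=4$ to $9/17$. At every other point ${\rm BR}_3\ge1/3$.

Section 2 sets out the calculation and the constraints. Section 3 shows the mechanism in the CMSSM. In Section 4 we prove (3) in NUGM and estimate its effect on the collider reach. Section 5 concludes.

## 2 Calculation Procedure and Constraints

At $M_{\rm GUT}$ we take a universal scalar mass $m_0$, a trilinear coupling $A_0$ and three gaugino masses, with

$$m_0\ge0,\qquad M_1,M_2,M_3\ge0,\qquad \tan\beta>1 . \tag{4}$$

The masses have no upper limits, and $A_0$ and the sign of $\mu$ are free. The CMSSM has $M_1=M_2=M_3=M_{1/2}$.

We require radiative electroweak symmetry breaking (REWSB) and a neutralino LSP. We also require that the third family soft masses $m_{Q_3}^2$, $m_{D_3}^2$ and $m_{L_3}^2$ stay non-negative between $M_{\rm GUT}$ and the sparticle scale $Q$. Higgs mass, flavor and dark matter constraints can only remove points, so we do not need them.

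By leading order we mean one-loop renormalization group equations (RGEs), with tree level masses, widths and minimization conditions at $Q$. We keep the Yukawa couplings of the third family only. We neglect the electroweak scale relative to the sparticle masses and decay energies, so quarks are massless, squarks do not mix, and the bino, wino and higgsino are mass eigenstates. The results therefore do not apply to the gluino coannihilation strip, where decays into top quarks are closed.

The only numerical inputs to the proof are

$$\frac{\alpha_3(Q)}{\alpha_3(M_{\rm GUT})}\le2.2,\qquad \frac{\alpha_1(M_{\rm GUT})}{\alpha_1(Q)}\le2.3,\qquad \frac{y_t^2}{g^2}\ge\frac43,\qquad \frac{g'^2}{g^2}\le0.4 . \tag{5}$$

At $Q=2$ TeV these ratios are about 2.15, 2.15, 1.7 and 0.33. The inequalities continue to hold up to a few tens of TeV.

For the first two families the RGEs give [11]

$$\begin{aligned}
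m_Q^2&=m_0^2+K_3+K_2+\tfrac1{36}K_1, & m_U^2&=m_0^2+K_3+\tfrac49K_1,\\
m_D^2&=m_0^2+K_3+\tfrac19K_1, & m_L^2&=m_0^2+K_2+\tfrac14K_1,
\end{aligned} \tag{6}$$

and $m_E^2=m_0^2+K_1$. In terms of the gaugino masses at $Q$,

$$K_1=\tfrac2{11}(M_1^2-M_{\tilde B}^2),\qquad K_2=\tfrac32(M_2^2-M_{\tilde W}^2),\qquad K_3=\tfrac89(m_{\tilde g}^2-M_3^2).$$

Each $K_a$ is non-negative and grows toward the infrared. Gaugino masses run in proportion to $\alpha_a$, so (5) implies

$$K_3\le\tfrac{17}{24}m_{\tilde g}^2,\qquad K_1\le0.8\,M_{\tilde B}^2 . \tag{7}$$

The hypercharge trace vanishes for universal scalar masses. The remaining soft masses are then

$$\begin{aligned}
m_{Q_3}^2&=m_Q^2-\Delta_t-\Delta_b, & m_{U_3}^2&=m_U^2-2\Delta_t, & m_{D_3}^2&=m_D^2-2\Delta_b,\\
m_{L_3}^2&=m_L^2-\Delta_\tau, & m_{E_3}^2&=m_E^2-2\Delta_\tau, & &\\
m_{H_u}^2&=m_L^2-3\Delta_t, & m_{H_d}^2&=m_L^2-3\Delta_b-\Delta_\tau, & &
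\end{aligned} \tag{8}$$

where the integrated Yukawa terms $\Delta_i$ vanish at $M_{\rm GUT}$.

We first fix the signs of the down type terms. Let $Y_i=y_i^2/8\pi^2$, and let a dot denote the derivative with respect to $\ln(M_{\rm GUT}/Q)$. The RGEs [11] read

$$\begin{aligned}
\dot\Delta_b&=Y_b\,(m_{Q_3}^2+m_{L_3}^2+m_D^2-5\Delta_b+A_b^2)\ \ge\ Y_b\,(m_D^2-5\Delta_b),\\
\dot\Delta_\tau&=Y_\tau\,(2m_L^2+m_E^2-3\Delta_b-4\Delta_\tau+A_\tau^2)\ \ge\ -Y_\tau\,(3\Delta_b+4\Delta_\tau).
\end{aligned}$$

Let $Z\ge0$ be the maximum of $\Delta_b$ along the flow. Where it is attained, $m_{D_3}^2\ge0$ gives $m_D^2\ge2Z$, and this remains true at lower scales. The first inequality then prevents $\Delta_b$ from falling below $2Z/5$. The second prevents $\Delta_\tau$ from falling below $-3Z/4$. At $Q$ we therefore have

$$\Delta_b\ge0,\qquad 3\Delta_b+\Delta_\tau\ge\left(\tfrac65-\tfrac34\right)Z\ge0 . \tag{9}$$

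The REWSB condition is $m_{H_u}^2+\mu^2=(m_{H_d}^2+\mu^2)\cot^2\beta$. Combining it with (8) and (9) gives

$$3\Delta_t\ \ge\ \omega\,(m_L^2+\mu^2),\qquad \omega\equiv1-\cot^2\beta . \tag{10}$$

Thus each third family squark is no heavier than its partners in the other families, whatever the value of $A_0$.

It remains to specify the widths. A squark lighter than the gluino contributes a two-body width proportional to $(1-m_{\tilde q}^2/m_{\tilde g}^2)^2$, with a flavor independent coefficient.

If no squark is lighter, the decays are three-body. For these we set $m_{\tilde g}=1$. Let $M$ be the mass of the final electroweakino. Let $s$ and $u$ be its squared invariant masses with the two quarks, and let $q^2=1+M^2-s-u$. The Dalitz region is $q^2\ge0$, $su\ge M^2$. With $w(s)=(1-s)(s-M^2)$, exchange of a squark of squared mass $z\ge1$ gives, for a gaugino [6, 12],

$$I(z,M)=\int ds\,du\left[\frac{w(s)}{(z-s)^2}+\frac{w(u)}{(z-u)^2}+\frac{2Mq^2}{(z-s)(z-u)}\right]. \tag{11}$$

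We write $I=I_d+I_x$, where $I_x$ is the last term, and set $I=0$ for $M\ge1$. The interference $I_x$ is positive because the gaugino masses have equal signs. Hence $I$ decreases with $z$.

Up to a common factor, the width into one light family is

$$\begin{aligned}
\Gamma_1&=\Gamma_Q(m_Q^2)+\tfrac29g'^2\left[4I(m_U^2,M_{\tilde B})+I(m_D^2,M_{\tilde B})\right],\\
\Gamma_Q(z)&=3g^2I(z,M_{\tilde W})+\tfrac19g'^2I(z,M_{\tilde B}).
\end{aligned} \tag{12}$$

The third family width $\Gamma_3$ is the same expression with third family masses, plus a higgsino width $\Gamma_H$. With $M=|\mu|$, the top Yukawa coupling contributes to $\Gamma_H$ the amount

$$4y_t^2\int ds\,du\left[\frac{w(s)}{(m_{Q_3}^2-s)^2}+\frac{w(u)}{(m_{U_3}^2-u)^2}+\frac{2(su-\mu^2)}{(m_{Q_3}^2-s)(m_{U_3}^2-u)}\right].$$

To obtain the last term, note that the two exchanges generate $(\tilde gQ)(U^c\tilde H)$ and $(\tilde gU^c)(Q\tilde H)$ with opposite color signs. By the Fierz identity these two operators sum to $-(\tilde g\tilde H)(QU^c)$, whose squared amplitude is $q^2(s+u)$. The interference is therefore $w(s)+w(u)-q^2(s+u)=2(su-\mu^2)\ge0$. The bottom Yukawa coupling only adds further channels, so

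$$\Gamma_H\ge2y_t^2\,I_d(m_{Q_3}^2,|\mu|). \tag{13}$$

## 3 Gluino Decays in the CMSSM

In the CMSSM $K_1\simeq0.14M_{1/2}^2$ and $K_2\simeq0.4M_{1/2}^2$. For $\tan\beta\ge4$ we have $\omega\ge15/16$, and the terms in $K_1$ and $K_2$ make a net negative contribution to $m_{U_3}^2$. Eqs. (8) and (10) then give

$$m_{U_3}^2\le\tfrac38m_0^2+K_3-\tfrac58\mu^2 .$$

Using (7), we find that a stop is lighter than the gluino, and all light flavor squarks are heavier, throughout the region

$$m_{\tilde g}^2-K_3<m_0^2<\tfrac79m_{\tilde g}^2+\tfrac53\mu^2 . \tag{14}$$

Here ${\rm BR}_3=1$ for every $A_0$. This makes precise the observation in [2] that the gluino is heavier than the stop over much of the parameter space.

Three-body decays are simplest when $m_0\gg M_{1/2},|\mu|$ and $\omega\simeq1$. Then $m_{U_3}^2\le m_0^2/3$ and $m_{Q_3}^2\le2m_0^2/3$, the familiar focus point values [10], and $I\propto z^{-2}$. The ratio of third family to light flavor widths obeys

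$$\frac{\Gamma_3}{2\Gamma_1}\ge\frac{305}{88}\quad(\text{bino}),\qquad \frac{\Gamma_3}{2\Gamma_1}\ge\frac98\quad(\text{wino}).$$

The corresponding branching fractions are 0.78 and $9/17$, so the wino is the least favorable case.

This argument fails at finite masses, because the flavor universal term $K_3$ dilutes the splitting between families. We show next that the loss is always recovered. A large $|\mu|$ increases the splitting through (10), and a small $|\mu|$ opens the higgsino channel.

## 4 Gluino Exclusion in NUGM

We now allow arbitrary non-negative gaugino masses. Both the two-body and the three-body widths decrease with the squark mass, so (9) and (10) give ${\rm BR}_3\ge1/3$ at every point. If the only squarks lighter than the gluino belong to the third family, then ${\rm BR}_3=1$.

It remains to prove (3) when no squark is lighter than the gluino. Since ${\rm BR}_3=\Gamma_3/(\Gamma_3+2\Gamma_1)$, the claim is

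$$\Gamma_3\ge\rho^2\,\Gamma_1,\qquad \rho\equiv\frac3{3-\omega},\qquad \frac{15}{16}\le\omega<1 . \tag{15}$$

### Properties of the Dalitz integral

We use three properties of (11), valid for $z\ge1$ and $M,|\mu|<1$:

$$(z-s_*)^2\,I(z,M)\ \text{ is non-increasing in }z\ \text{ whenever }\ s_*\le\tfrac38+\tfrac9{25}M^2, \tag{16}$$

$$I(z,M)\le1.262\,I(z,0), \tag{17}$$

$$I_d(z,|\mu|)\ge\frac45\,\frac{(1-\mu^2)^5}{1+\mu^2}\,I(z,0). \tag{18}$$

The derivations rest on Chebyshev's integral inequality. Multiplying a probability weight by an increasing function raises the mean of any increasing quantity and lowers the mean of any decreasing one.

At fixed $s$, the variable $q^2$ runs from $0$ to $w(s)/s$. Each direct term therefore reduces to the weight

$$W(s)=s(1-s)^2\,\frac{(1-M^2/s)^2}{(z-s)^2},\qquad M^2\le s\le1 .$$

This is $s(1-s)^2$ times an increasing function, so $\langle1/s\rangle_W\le4$. Applying $2ab\le a^2+b^2$ to the propagators in $I_x$ gives

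$$I_x\le\left\langle\frac M{2s}\right\rangle_WI_d\le2M\,I_d . \tag{19}$$

To derive (16), regard the integrand of (11) as a probability weight. Let $\bar s$ be the mean of $s$, $u$ and $(s+u)/2$ in its three terms respectively. Jensen's inequality gives $-\partial_z\ln I\ge2/(z-\bar s)$, so it suffices to show that $\bar s\ge\frac38+\frac9{25}M^2$.

In the direct terms put $s=M^2+(1-M^2)\xi$. Then $W$ is $\xi(1-\xi)^2$ times an increasing function, and so

$$\bar s_d\ge\tfrac25+\tfrac35M^2 .$$

In the interference term put $s-u=\theta\sqrt\lambda$, where $|\theta|\le1$ and $\lambda=[(1-M)^2-q^2][(1+M)^2-q^2]$. The weight is proportional to

$$\frac{q^2\sqrt\lambda\;dq^2\,d\theta}{(2z-1-M^2+q^2)^2-\theta^2\lambda}.$$

After integrating over $\theta$, this is $q^2\sqrt{(1-M)^2-q^2}$ times a decreasing function of $q^2$. Hence $\langle q^2\rangle\le\frac47(1-M)^2$, and

$$\bar s_x\ge\tfrac3{14}+\tfrac47M+\tfrac3{14}M^2 .$$

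With $r=I_x/I_d$, these two estimates give

$$(1+r)\left(\bar s-\tfrac38-\tfrac9{25}M^2\right)\ge\tfrac1{40}+\tfrac6{25}M^2+r\left(-\tfrac9{56}+\tfrac47M-\tfrac{51}{350}M^2\right).$$

The right side is linear in $r$, and $0\le r\le2M$ by (19). It is positive at $r=0$. At $r=2M$ it is at least $0.025-0.322M+1.09M^2$, which has negative discriminant. This proves (16).

For (17), Eq. (19) bounds $I(z,M)/I(z,0)$ by the mean of $(1-M^2/s)_+^2(1+M/2s)$ in the $M=0$ weight. Since $v(1-v^2)^2<0.2863$ for $0\le v\le1$, this function is at most $1+0.1432/\sqrt s$. The mean of $1/\sqrt s$ is at most $64/35$, which gives (17).

For (18), the function $(1-\mu^2/s)_+^2$ is increasing, so

$$\frac{I_d(z,|\mu|)}{I(z,0)}\ge12\int_{\mu^2}^1\frac{(1-s)^2(s-\mu^2)^2}{s}\,ds .$$

The numerator is symmetric about $s=(1+\mu^2)/2$ and integrates to $(1-\mu^2)^5/30$. Jensen's inequality for $1/s$ gives (18).

### Doublet squarks and higgsinos

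We first show that

$$\Gamma_Q(m_{Q_3}^2)+\Gamma_H\ge\rho^2\,\Gamma_Q(m_Q^2). \tag{20}$$

Define

$$P=m_L^2+\mu^2,\qquad e_0=K_3-\tfrac38-\mu^2,\qquad e=e_0-\tfrac29K_1 .$$

Eqs. (6) and (8)–(10) give $m_Q^2-\frac38=P+e$ and $0<m_{Q_3}^2-\frac38\le P/\rho+e$. By (16) with $s_*=3/8$,

$$\Gamma_Q(m_{Q_3}^2)\ge\frac{\rho^2}{(1+\delta)^2}\,\Gamma_Q(m_Q^2),\qquad \delta=\frac{(\rho-1)e}{P+e}. \tag{21}$$

If $e\le0$, then $-1<\delta\le0$ and (20) follows.

Suppose now that $e>0$, and put $d=\frac13-\mu^2$. By (7), $0<e\le e_0\le d\le\frac13$. We have $m_U^2\le P-\mu^2+K_3+\frac7{36}K_1$, so the condition $m_{U_3}^2\ge1$ together with (10) implies

$$\left(1-\tfrac23\omega\right)P\ \ge\ \tfrac58-e_0-\tfrac78(e_0-e)\ \ge\ \frac e{e_0}\left(\tfrac58-e_0\right).$$

The last step uses $e_0\le1/3$. For $\omega\ge15/16$ we have $(\rho-1)(1-\frac23\omega)<0.171$. It follows that $\delta\le0.171\,d/(\frac58-d)<0.2$, and hence

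$$(1+\delta)^2-1\le0.377\,\frac d{\frac58-d}. \tag{22}$$

The higgsino channel is open, because $\mu^2<1/3$. Eqs. (5), (13), (17) and (18) give

$$\frac{\Gamma_H}{\Gamma_Q(m_{Q_3}^2)}\ \ge\ \frac{2y_t^2}{1.262\,(3g^2+\frac19g'^2)}\cdot\frac45\,\frac{(\frac23+d)^5}{\frac43-d}\ \ge\ 0.555\,\frac{(\frac23+d)^5}{\frac43-d}.$$

The ratio $(\frac23+d)^5/d$ has its minimum at $d=1/6$, where it exceeds 2.41. Also $(\frac58-d)/(\frac43-d)\ge7/24$ for $d\le1/3$. Therefore

$$\frac{\Gamma_H}{\Gamma_Q(m_{Q_3}^2)}\ge0.390\,\frac d{\frac58-d}. \tag{23}$$

This exceeds the right side of (22), so (21) implies (20).

### Singlet squarks

The singlet terms in (12) are present only if $M_{\tilde B}<1$, in which case $K_1\le0.8$. We suppress the argument $M_{\tilde B}$ of $I$.

The condition $m_{Q_3}^2\ge1$, with (7) and (10), gives $m_L^2\ge\rho(\frac7{24}+\frac29K_1)$. Hence

$$2\Delta_t\ge\tfrac{10}{11}\left(\tfrac7{24}+\tfrac29K_1\right)\ge\tfrac13K_1 .$$

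This says that $m_{U_3}^2\le m_D^2$. Since $\rho^2\le9/4$,

$$(\rho^2-1)\,I(m_D^2)\le\tfrac54\,I(m_{U_3}^2). \tag{24}$$

Next take $s_*=\frac38+\frac49K_1$, which (7) permits in (16). Put $E_1=m_U^2-s_*$ and $E_3=m_{U_3}^2-s_*$. Then

$$E_1\le m_0^2+\tfrac13,\qquad E_3\ge\tfrac58-\tfrac49K_1>0,$$

and the second inequality implies $\frac13-\frac14K_1\le\frac8{15}E_3$. From (10),

$$E_1-E_3=2\Delta_t\ge\tfrac23\omega\left(m_0^2+\tfrac14K_1\right)\ge\tfrac23\omega\left(E_1-\tfrac8{15}E_3\right).$$

Rearranging gives

$$\rho\,\frac{E_3}{E_1}\le\frac{3\,(45-30\omega)}{(3-\omega)(45-16\omega)}\le\frac9{11},$$

because the middle expression decreases with $\omega$ and equals $9/11$ at $\omega=15/16$. By (16), $\rho^2I(m_U^2)\le\frac{81}{121}I(m_{U_3}^2)$.

We combine this with (24) and $I(m_{D_3}^2)\ge I(m_D^2)$. Since $4\cdot\frac{81}{121}+\frac54<4$,

$$4I(m_{U_3}^2)+I(m_{D_3}^2)\ge\rho^2\left[4I(m_U^2)+I(m_D^2)\right]. \tag{25}$$

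Inserting (20) and (25) in (12) proves (15), and with it (3).

### Optimality and collider reach

The constant in (3) cannot be raised, apart from terms of order $y_b^2$ and $y_\tau^2$. Take a wino LSP, with the bino and the higgsinos heavier than the gluino. Let $m_0$ be much larger than all of these masses, as happens on the hyperbolic branch [10]. Without $y_b$ and $y_\tau$, Eq. (10) is an equality. Then $m_{Q_3}^2/m_Q^2\to1/\rho$ and $\Gamma_3/\Gamma_1\to\rho^2$.

At this point the $t\bar t$, $tb$ and $b\bar b$ modes occur in the ratio $1:4:1$. The exclusive signal (2) is therefore 36 times smaller than the inclusive third family signal, and accounts for less than 1% of gluino pairs. By contrast, wherever (3) applies,

$$\sigma(4\text{ third family quarks}+2\tilde\chi_1^0+X)\ \ge\ 0.264\;\sigma(pp\to\tilde g\tilde g)\ \ge\ 0.264\,f_{gg}\,\sigma_\infty . \tag{26}$$

Here $\sigma_\infty$ is the leading order cross section with decoupled squarks and $f_{gg}$ is its gluon fusion fraction. The last step holds because $gg\to\tilde g\tilde g$ does not depend on the squark masses at this order.

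Turning (26) into a mass requires further assumptions, so **what follows is an estimate and not part of the proof**. Suppose that a heavy flavor search reaches a mass $m_*$ in its simplified model, and that $\sigma_\infty\propto m_{\tilde g}^{-n}$. Let $\epsilon$ be its efficiency for the actual third family cascades, relative to that of the simplified model at $m_*$. The search then covers masses up to

$$m_{\tilde g}\simeq m_*\left(\epsilon\,f_{gg}\,{\rm BR}_3^2\right)^{1/n}. \tag{27}$$

We take $n=10$, which matches the tenfold drop in the cross section between 2.0 and 2.5 TeV at a 14 TeV collider [13]. We assume $f_{gg}=1/2$, $\epsilon=1$ and a light LSP.

| Collider | $m_*$ | ${\rm BR}_3=1$ | Worst case, Eq. (3) | Ref. [2], conditional |
|---|---|---|---|---|
| LHC, 13 TeV, $139\,{\rm fb}^{-1}$ | 2.35 TeV [1] | 2.2 TeV | 1.9 TeV | 1.4–2.1 TeV (14 TeV, $36.1\,{\rm fb}^{-1}$) |
| 100 TeV, $3\,{\rm ab}^{-1}$ | 14.7 TeV [4] | 13.7 TeV | 12 TeV | 9–10 TeV |

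Each factor of two lost in $\epsilon f_{gg}$ lowers these masses by 7%. The efficiency can indeed be below one, and ATLAS finds weaker limits when $\tilde g\to tb\tilde\chi_1^\pm$ dominates [1].

Part of the gain over [2] comes from the stronger inputs $m_*$. The role of (3) is to make such inputs usable without knowing the branching fractions. If light flavor squarks lie below the gluino, only the bound $1/3$ applies, but their direct production then extends the reach [4, 5].

## 5 Conclusion

We have replaced the assumption of a favorable gluino decay mode in the CMSSM and NUGM by a bound that follows from REWSB. At leading order, at least one third of gluinos decay into the third family. If the light flavor squarks are heavier than the gluino and $\tan\beta\ge4$, more than half do, and the optimal bound is Eq. (3). In that case more than 26% of gluino pairs contain four third family quarks, for any $m_0$, $A_0$ and non-negative gaugino masses.

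This result falls short of a new record mass limit. The 2.44 TeV exclusion of [1] and the best case projections of [4, 5] remain higher than the worst case estimates given here. We have also not bounded the corrections from top mass effects, stop mixing and loops, the last of which grow for very heavy scalars [14]. These corrections and a detector level determination of $\epsilon$ are needed to turn (26) into an experimental exclusion.
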